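\documentclass[12pt]{article}

\title{Edge Growth in Cubes of Large Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{fullpage}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[2]{\par\bigskip\noindent(#1)\ #2\par\smallskip}

\begin{document}

\maketitle

\begin{abstract}
We prove that if $G$ is a connected $n$-vertex graph with diameter $\ge 3$ and minimum degree $d-1$, then $G^3$ has average degree at least $\frac73 d-\frac{7d^2}{6n}-1$. Both constants are best possible. This contains the $\frac74$ bound of DeVos and Thomass\'e, and raises $\frac74$ to $\frac73-o(1)$ as $n/d\to\infty$. We also find the optimal asymptotic constant for every higher power. These results answer a question raised by DeVos, McDonald and Scheide.
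\end{abstract}

\section{Introduction}

All graphs here are finite and simple. For a graph $G$ we write $v(G)$ for its number of vertices, $e(G)$ for its number of edges, $\delta(G)$ for its minimum degree and $a(G)=2e(G)/v(G)$ for its average degree. The \emph{$r^{th}$ power} $G^r$ is obtained from $G$ by joining every two distinct vertices whose distance is at most $r$. Our bounds take their simplest form in terms of
\[ n=v(G) \qquad\text{and}\qquad d=\delta(G)+1, \]
and these two letters keep this meaning throughout.

When $G$ is the Cayley graph of a symmetric set $A$ containing the identity, the closed neighbourhoods of $G^r$ are the translates of the product set $A^r$. Lower bounds on $|A^r|$, such as the one given by the Cauchy--Davenport theorem, are therefore statements about edge growth in graph powers. Hegarty~\cite{He} asked how much of this growth survives when the group is taken away. He showed that $e(G^3)\ge 1.087\,e(G)$ for connected regular graphs of diameter $\ge3$, and Pokrovskiy~\cite{Po1} replaced $1.087$ by $\frac76$. The optimal constant was then found in~\cite{DT}.

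\begin{theorem}[DeVos and Thomass\'e]
\label{dt}
Every connected graph $G$ of diameter $\ge3$ satisfies $a(G^3)\ge\frac74\delta(G)$.
\end{theorem}

The graphs which show that $\frac74$ is optimal have only about $2d$ vertices. DeVos, McDonald and Scheide~\cite{DMS} proved that $a(G^4)\ge\frac73\delta(G)$ for connected graphs with $\delta(G)\ge2$ and $n\ge\frac83\delta(G)$, and their extremal graphs are small too. They raised the question of whether better bounds hold for $G^3$ and $G^4$ as the diameter tends to infinity. They also noted that much more is true for connected vertex-transitive graphs, which satisfy $a(G^r)\ge\frac{2r+1}{3}d-1$ whenever $r$ is less than the diameter. Our main theorem shows that for cubes this bound holds, up to an error term, with neither symmetry nor regularity.

\begin{theorem}
\label{main}
Every connected graph $G$ of diameter $\ge3$ satisfies
\[ a(G^3)\ \ge\ \frac73\,d-\frac{7d^2}{6n}-1 . \]
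\end{theorem}

A graph of diameter $\ge3$ has two disjoint closed neighbourhoods, so $n\ge 2d$ and the bound is always at least $\frac74d-1=\frac74\delta(G)+\frac34$. Thus Theorem~\ref{main} contains Theorem~\ref{dt}, and it improves the constant $\frac74$ as soon as $n/d$ exceeds $2$. More generally, taking every third vertex of a longest geodesic gives $n\ge(\lfloor t/3\rfloor+1)d$ for a graph of diameter $t$, and we obtain the following.

\begin{corollary}
If $G$ is a connected graph of diameter $t\ge3$, then
\[ e(G^3)\ \ge\ \frac76\left(1-\frac{1}{2\lfloor t/3\rfloor+2}\right)\delta(G)\,v(G). \]
In particular, $e(G^3)\ge\left(\frac73-O(1/t)\right)e(G)$ when $G$ is regular.
\end{corollary}

Neither constant in Theorem~\ref{main} can be improved. For the first, we use an example from~\cite{DMS}. Replace each vertex of a cycle of length at least $2r+1$ by a copy of $K_q$, and join consecutive copies completely. The resulting graph $G$ is regular with $d=3q$, and $a(G^r)=(2r+1)q-1=\frac{2r+1}{3}d-1$. Taking $r=3$ shows that $\frac73$ is optimal for arbitrarily large diameter, even among regular graphs. For the second, we use the graphs $G_k$ of~\cite{DT}, which are $4k$-regular of diameter $4$ and have $n=8k+3$ and $e(G_k^3)=28k^2+16k+2$. Here $a(G_k^3)$ exceeds our bound by less than $\frac12$, while $d^2/n\to\infty$. So $\frac76$ cannot be replaced by a smaller number.

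The method also applies to higher powers. For these, Pokrovskiy~\cite{Po2} found the optimal lower bound on $a(G^r)/\delta(G)$ for connected graphs of diameter $\ge r$; it equals $\frac r3+O(1)$. For large graphs the truth is about twice this.

\begin{theorem}
\label{higher}
For every connected graph $G$ and every integer $k\ge1$,
\begin{align*}
a(G^{3k})&\ \ge\ \left(2k+\tfrac13\right)d-\left(k+\tfrac29\right)^2\frac{d^2}{n}-1,\\
a(G^{3k+1})&\ \ge\ (2k+1)\,d-\left(k+\tfrac12\right)^2\frac{d^2}{n}-1.
\end{align*}
\end{theorem}

The cycles of cliques above show that both leading coefficients are optimal. In particular, the correct constant for $G^4$ as $n/d\to\infty$ is $3$. The closest earlier result is in~\cite{DMS}, where the second bound is proved for $G^{3k+2}$ with $G$ regular (and with the slightly better $k(k+1)$ in place of $(k+\frac12)^2$ if the diameter exceeds $3k+2$). It is suggested there that the exponent might be lowered to $3k+1$. Theorem~\ref{higher} does this and removes the regularity assumption. Since $G^{3k+1}\subseteq G^{3k+2}$, and the coefficient $2k+1$ is shown in~\cite{DMS} to be optimal for $G^{3k+2}$, the best asymptotic constant is now known for every $r\ge3$. It is $\frac{2r-1}{3}$ if $r\equiv2\pmod 3$, and $\frac{2r+1}{3}$ otherwise.

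The error term in Theorem~\ref{main} has the right order for graphs of any size. Indeed, take a row of at least five cliques, the two outer ones of size $2q$ and the others of size $q$, and join consecutive cliques completely. Then $d=3q$ and $a(G^3)=\frac73d-\frac{8d^2}{9n}-1$. So the answer to the following problem lies between $\frac89$ and $\frac76$.

\begin{problem}
Find the infimum of the numbers $c$ for which every connected graph of sufficiently large diameter satisfies $a(G^3)\ge\frac73d-c\,d^2/n-1$.
\end{problem}

\section{Proofs}

Let $G$ be a connected graph with vertex set $V$. Distances are always measured in $G$. We write $N^r(v)$ for the set of vertices at distance $\le r$ from $v$, and $N(v)=N^1(v)$ for the closed neighbourhood. For $X\subseteq V$ we put $N(X)=\bigcup_{v\in X}N(v)$. The only outside result we need is the theorem of Caro~\cite{Ca} and Wei~\cite{We}: every graph $F$ has an independent set of size at least $\sum_{v\in V(F)}1/(\deg_F(v)+1)$.

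It is convenient to give each vertex weight $1/d$. For $X\subseteq V$ and a real function $f$ on $V$, set
\[ \mu(X)=\frac{|X|}{d},\qquad \int_X f=\frac1d\sum_{v\in X}f(v). \]
Then $\mu(N(v))\ge1$ for every $v$. Fix $r\ge3$ and let $S_r$ be $1/d^2$ times the number of ordered pairs $(u,v)$ with $\dist(u,v)\le r$, including those with $u=v$. Thus
\[ S_r=\frac1d\sum_{v\in V}\mu(N^r(v))=\frac{n\,(a(G^r)+1)}{d^2}. \]

Choose a \emph{root} $x\in V$. Let $L_i$ be the set of vertices at distance exactly $i$ from $x$, and let $L_m$ be the last nonempty one of these \emph{layers}. Put $w_i=\mu(L_i)$ and $B_i=L_0\cup\dots\cup L_i$. For $v\in L_i$ with $i\ge1$ define
\[ \sigma(v)=\mu(N^r(v)\cap L_i),\qquad \pi(v)=\mu(N^r(v)\cap B_{i-1}). \]
For cubes, the idea is that $\pi\ge1$ away from the root, while $\sigma$ is at least about $\frac13$ on average. Pairs in different layers are counted twice, so the total is $2+\frac13$. To get the exact error term we keep track of how far $\sigma$ is from $\frac13$, using the function
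\[ \varphi(s)=\frac{(s-\frac13)^2}{s}=s-\frac23+\frac1{9s}\qquad(s>0). \]
It is nonnegative, decreasing on $(0,\frac13]$ and increasing on $[\frac13,\infty)$. Finally, we write $t_+=\max\{t,0\}$ and note that
\begin{equation}
t_+^2\ge 2\lambda t-\lambda^2\qquad\text{for all real $t$ and all $\lambda\ge0$.} \tag{$*$}
\end{equation}
The first three claims hold for every root and every $r\ge3$.

\step{1}{Let $1\le i\le m$ and $u\in V$, and put $c=\mu(N(u)\cap L_i)$. Then
\[ \int_{L_i}\varphi(\sigma)\ge\left(c-\tfrac13\right)_+^2\qquad\text{and}\qquad \int_{L_i}\varphi(\sigma)\ge\left(\tfrac13-w_i\right)_+^2 . \]}

The set $N(u)\cap L_i$ is a clique of $G^r$, so $\sigma\ge c$ on it. If $c\ge\frac13$, this set contributes at least $c\,\varphi(c)=(c-\frac13)^2$. Also $\sigma\le w_i$ on $L_i$, so if $w_i\le\frac13$ the integral is at least $w_i\,\varphi(w_i)=(\frac13-w_i)^2$. In the other cases the bounds are trivial.

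\step{2}{For $1\le i\le m$ we have $\int_{L_i}1/\sigma\le w_{i-1}+w_i+w_{i+1}$.}

In the subgraph of $G^r$ induced by $L_i$, the vertex $v$ has degree $d\,\sigma(v)-1$. By the Caro--Wei theorem this subgraph has an independent set $I$ with $|I|\ge\int_{L_i}1/\sigma$. The sets $N(v)$ with $v\in I$ are pairwise disjoint, have weight at least $1$, and lie in $L_{i-1}\cup L_i\cup L_{i+1}$. Hence $|I|\le w_{i-1}+w_i+w_{i+1}$.

\step{3}{If $j<m$ and $B_j$ is a clique of $G^r$ with weight $b$, then
\[ S_r\ \ge\ b^2+\int_{V\setminus B_j}\left(2\pi+\tfrac13+\varphi(\sigma)\right)+\frac{w_{j+1}+w_m-w_j}{9}. \]}

Count each pair not contained in $B_j$ at whichever of its vertices lies in the later layer, or at its first vertex if the layers agree. This gives $S_r=b^2+\int_{V\setminus B_j}(2\pi+\sigma)$. Summing (2) over $j<i\le m$, and recalling that $w_{m+1}=0$, we get
\[ \int_{V\setminus B_j}\frac1\sigma\ \le\ 3\mu(V\setminus B_j)+w_j-w_{j+1}-w_m . \]
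The claim follows on substituting $\sigma=\varphi(\sigma)+\frac23-\frac1{9\sigma}$.

\bigskip

\noindent{\it Proof of Theorem \ref{main}:}
Let $r=3$ and $\Delta=S_3-\frac73\mu(V)$. We must show that $\Delta\ge-\frac76$. Since the diameter is at least $3$, we have $\mu(V)\ge2$.

\step{4}{We have $\pi\ge1$ on $V\setminus B_1$. If $1\le j<m$ and $B_j$ is a clique of $G^3$ with weight $b$, then
\[ \Delta\ \ge\ b^2-\tfrac73b+\int_{V\setminus B_j}\bigl(2(\pi-1)+\varphi(\sigma)\bigr)+\frac{w_{j+1}+w_m-w_j}{9}, \]
and the integrand is nonnegative.}

If $v\in L_i$ with $i\ge2$, there is a vertex $u\in L_{i-2}$ at distance $2$ from $v$, and $N(u)\subseteq N^3(v)\cap B_{i-1}$. So $\pi(v)\ge1$. The inequality is a rearrangement of (3).

\bigskip

Adapting a notion from~\cite{DT}, we call a vertex $v$ \emph{doubling} if $\mu(N^3(v))\ge2$.

\step{5}{If every vertex is doubling, then $\Delta\ge-\frac76$.}

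Take a root of minimum degree, so that $\mu(B_1)=1$. If $m\le2$, then $N^3(v)=V$ for every $v\in B_1$. In this case $S_3\ge\mu(V)+2(\mu(V)-1)$, and so $\Delta\ge\frac23\mu(V)-2\ge-\frac23$.

Suppose that $m\ge3$. On the last layer we have $\sigma+\pi\ge2$, and we claim that
\[ 2(\pi-1)+\varphi(\sigma)\ge\tfrac49\qquad\text{on } L_m. \]
If $\sigma\ge1$, this holds because $\varphi(1)=\frac49$. If $\sigma<1$, the left side is at least $2(1-\sigma)+\varphi(\sigma)=\frac43-\sigma+\frac1{9\sigma}\ge\frac49$. Now choose $z\in L_m$. Since $N(z)\subseteq L_{m-1}\cup L_m$, we have $\mu(N(z)\cap L_{m-1})\ge1-w_m$, so (1) gives $\int_{L_{m-1}}\varphi(\sigma)\ge(\frac23-w_m)_+^2$. Apply (4) with $j=1$, using $b=1$ and $w_1\le1$, and then $(*)$ with $\lambda=\frac5{18}$. We obtain
\[ \Delta\ \ge\ -\tfrac43-\tfrac19+\tfrac59w_m+\left(\tfrac23-w_m\right)_+^2\ \ge\ -\tfrac{13}{9}+\tfrac{10}{27}-\tfrac{25}{324}\ =\ -\tfrac{373}{324}\ >\ -\tfrac76 . \]

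\bigskip

From now on we may assume that the root $x$ is not doubling. Then $\mu(B_3)<2\le\mu(V)$, so $m\ge4$. Write $\mu(B_2)=1+\tau$. Since $\mu(B_1)\ge1$, we have $\tau\ge w_2\ge0$. Define
\[ H=\tau^2-\tfrac49\tau+2\tau w_3+\tfrac19w_3+\int_{L_3}\varphi(\sigma),\qquad T=\tfrac19w_m+\int_{L_m}\varphi(\sigma). \]

\step{6}{$\displaystyle \Delta\ \ge\ -\tfrac43+H+T+\sum_{i=4}^{m-1}\int_{L_i}\varphi(\sigma)$.}

Any two vertices of $B_2$ are at distance at most $2$, since otherwise their closed neighbourhoods would be disjoint subsets of $N^3(x)$ and $x$ would be doubling. Hence $B_2$ is a clique of $G^3$. Moreover, each vertex of $L_3$ has a neighbour in $B_2$, so it is within distance $3$ of all of $B_2$. Thus $\pi=1+\tau$ on $L_3$. Now apply (4) with $j=2$, using $b^2-\frac73b=-\frac43-\frac13\tau+\tau^2$ and $w_2\le\tau$.

\bigskip

We bound both $H$ and $T$ by means of the function $g(t)=\frac19t+(t-\frac13)_+^2$, which is increasing and convex on the real line.

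\step{7}{For every vertex $u$ we have $H\ge g\bigl(\tau+\mu(N(u)\cap L_3)\bigr)$ and $T\ge g\bigl(\mu(N(u)\cap L_m)\bigr)$.}

The second inequality follows at once from (1). For the first, put $c=\mu(N(u)\cap L_3)$. Let $s=w_3$ if $w_3\le\frac13$, and let $s=\max\{c,\frac13\}$ otherwise. In both cases $c\le s\le w_3$, and (1) gives $\int_{L_3}\varphi(\sigma)\ge(s-\frac13)^2$. Therefore
\begin{align*}
H&\ge\tau^2-\tfrac49\tau+2\tau s+\tfrac19s+\left(s-\tfrac13\right)^2\\
 &=\tfrac19\tau+\tfrac19(\tau+s)+\left(\tau+s-\tfrac13\right)^2\\
 &\ge g(\tau+s)\ \ge\ g(\tau+c).
\end{align*}

\step{8}{If $m=4$, then $\Delta\ge-\frac76$.}

Choose $z\in L_4$. The numbers $c=\mu(N(z)\cap L_3)$ and $c'=\mu(N(z)\cap L_4)$ have sum at least $1$. By (7) and the properties of $g$ we have $H+T\ge g(c)+g(c')\ge2g(\frac12)=\frac16$. The claim now follows from (6).

\bigskip

It remains to treat the case $m\ge5$. Choose $u\in L_3$ and $z\in L_m$, and let
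\[ c=\max\bigl\{\mu(N(u)\cap L_4),\ \mu(N(z)\cap L_{m-1})\bigr\}. \]
Since $N(u)\subseteq L_2\cup L_3\cup L_4$ and $w_2\le\tau$, we have $\tau+\mu(N(u)\cap L_3)\ge1-c$. Similarly $\mu(N(z)\cap L_m)\ge1-c$. So (7) shows that $H$ and $T$ are both at least $g(1-c)$. The layers $L_4$ and $L_{m-1}$, which may coincide, appear in the sum in (6), so by (1) this sum is at least $(c-\frac13)_+^2$. Applying $(*)$ with $\lambda=\frac2{27}$ and with $\lambda=\frac7{27}$, we find
\begin{align*}
\Delta+\tfrac43
 &\ge\tfrac29(1-c)+2\left(\tfrac23-c\right)_+^2+\left(c-\tfrac13\right)_+^2\\
 &\ge\tfrac29(1-c)+\tfrac8{27}\left(\tfrac23-c\right)-\tfrac8{729}+\tfrac{14}{27}\left(c-\tfrac13\right)-\tfrac{49}{729}\\
 &=\tfrac{41}{243}\ >\ \tfrac16 .
\end{align*}
Hence $\Delta\ge-\frac76$ in every case.
\quad\quad$\Box$

\bigskip

\noindent{\it Proof of Theorem \ref{higher}:}
Let $r\in\{3k,3k+1\}$. We must show that
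\[ S_{3k}\ge\left(2k+\tfrac13\right)\mu(V)-\left(k+\tfrac29\right)^2\quad\text{and}\quad S_{3k+1}\ge(2k+1)\mu(V)-\left(k+\tfrac12\right)^2 . \]
If $G^r$ is complete, then $S_r=\mu(V)^2$ and the required bound follows from $(*)$. Otherwise take any root, let $j$ be the largest index for which $B_j$ is a clique of $G^r$, and put $b=\mu(B_j)$. Then $1\le j<m$. The set $B_{j+1}$ contains two vertices at distance $\ge3k+1$. Each is within distance $2$ of $B_{j-1}$, so $B_{j-1}$ contains two vertices at distance $\ge3k-3$. The next claim is a version of the familiar device of taking every third vertex of a geodesic, used in~\cite{DMS,Po2}.

\step{9}{Let $p\ge1$ be an integer, and let $X\subseteq V$ induce a connected subgraph and contain two vertices at distance $\ge3p-3$. If $\dist(v,X)\le r+2-3p$, then $\mu(N^r(v)\cap N(X))\ge p$.}

It is enough to find $p$ vertices in $X\cap N^{r-1}(v)$ at pairwise distance $\ge3$. Since $G[X]$ is connected, the distances from any fixed vertex to the vertices of $X$ form an interval of integers. If $X\subseteq N^{r-1}(v)$, let $u$ be one of the two given vertices and take vertices of $X$ at distances $0,3,\dots,3p-3$ from $u$. If not, take vertices of $X$ at distances $r-1,r-4,\dots,r+2-3p$ from $v$.

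\bigskip

Each $B_i$ induces a connected subgraph and satisfies $N(B_i)=B_{i+1}$. Suppose first that $r=3k$. For $v\in L_i$ with $i>j$, claim (9) with $X=B_{i-2}$ and $p=k$ gives $\pi(v)\ge k$. Since $w_j\le b$, claim (3) yields
\[ S_{3k}\ \ge\ b^2+\left(2k+\tfrac13\right)(\mu(V)-b)-\tfrac19b\ \ge\ \left(2k+\tfrac13\right)\mu(V)-\left(k+\tfrac29\right)^2 . \]

Now suppose that $r=3k+1$. For $v\in L_i$ with $i>j$, put $h=\max\{i-2,j\}$ and define
\[ P(v)=N^r(v)\cap B_{i+1},\qquad Q(v)=N^r(v)\cap B_h . \]
Claim (9) with $X=B_i$ and $p=k+1$ gives $\mu(P(v))\ge k+1$. As $\dist(v,B_{h-1})\le3$, claim (9) with $X=B_{h-1}$ and $p=k$ gives $\mu(Q(v))\ge k$. Consider three families of ordered pairs at distance $\le r$: the pairs inside $B_j$, the pairs $(v,u)$ with $v\notin B_j$ and $u\in P(v)$, and the pairs $(u,v)$ with $v\notin B_j$ and $u\in Q(v)$. The first family is clearly disjoint from the others. A pair in the third family either starts in $B_j$ or ends at least two layers later than it starts, so it is not in the second. Therefore
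\[ S_{3k+1}\ \ge\ b^2+(2k+1)(\mu(V)-b)\ \ge\ (2k+1)\mu(V)-\left(k+\tfrac12\right)^2, \]
as required.
\quad\quad$\Box$

\end{document}
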